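# Convexity, Uniqueness and Instability of Aligned Vortices with Alternating Signs in Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the collinear equilibria of any number $N$ of point vortices of charges $\pm1$ in a trapped Bose–Einstein condensate. The precession frequency may be constant or may increase with the radius. An equilibrium exists exactly when the numbers of positive and negative vortices differ by at most one. It is then unique up to rotation, symmetric and alternating. This classifies the solutions of the modified Tkachenko equation with distinct real roots. We show that the linearization has exactly $N-2$ pairs of nonzero real eigenvalues, which completes the proof of two conjectures of Barry and Kevrekidis. We also find the vortex distribution as $N\to\infty$, which is Gaussian for constant precession frequency.

## 1. Introduction

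Identical point vortices on a rigidly rotating line sit at the zeros of a Hermite polynomial. This link, which goes back to Stieltjes, answers the questions of existence, uniqueness and large-$N$ behavior for that configuration. For stationary vortices of both signs, the Tkachenko equation and the Adler–Moser polynomials play a comparable role [1].

In a trapped Bose–Einstein condensate, each vortex also precesses about the trap center. Barry, Hajir and Kevrekidis [2] considered $n_+$ positive and $n_-$ negative vortices at rest on a line, with unit precession frequency. They showed that the monic polynomials $P$ and $Q$ vanishing at the two sets of positions satisfy the modified Tkachenko equation

$$PQ''+QP''=2P'Q'+2NPQ-2x(PQ)',\qquad N=n_++n_- .\tag{1}$$

They solved (1) for $N\le7$, reported finding no examples with $|n_+-n_-|>1$, and raised the problem of a radially dependent frequency.

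Earlier, Barry and Kevrekidis had conjectured that a symmetric alternating equilibrium exists for every $N$, and that it has $N-2$ real directions of instability [3, Conjectures 4.5 and 4.6]. Their evidence was numerical and agreed with the bifurcation computations of [4]. The dipole was analyzed in [5], and planar equilibria of up to six vortices were later studied by computer algebra [6]. To our knowledge, both conjectures have remained open, and uniqueness has not been established for general $N$.

The obstacle is that the pair terms in the Hessian of the energy have both signs. Arguments for vortices of one sign, such as the instability theorem of Roberts [7], therefore do not apply. Related results for alternating chains [8, 9] concern periodic ground states.

Here we treat all $N$ and a class of frequencies that includes the commonly used $\omega_0/(1-r^2)$. In section 2 we show that the charges must alternate. In section 3 we prove that the energy of an alternating chain is convex despite the mixed signs, which gives existence and uniqueness. Section 4 establishes a sharper inequality, and section 5 uses it to count the unstable modes. Sections 6 and 7 contain examples and the many-vortex limit, and section 8 lists some remaining problems.

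## 2. Setup and a Preliminary Calculation: The Charges Alternate

We consider $N\ge2$ vortices with charges $s_j=\pm1$, moving according to

$$\dot z_j=i s_j\,\omega(|z_j|)\,z_j+i\sum_{k\ne j}\frac{s_k}{\bar z_j-\bar z_k},\qquad |z_j|<R\le\infty .\tag{2}$$

Throughout, $\omega$ is $C^1$, positive and nondecreasing on $[0,R)$, and

$$U(x)=\int_0^{|x|}r\,\omega(r)\,dr\to\infty\quad\text{as }|x|\to R .$$

Both $\omega\equiv1$ with $R=\infty$ and $\omega=\omega_0/(1-r^2)$ with $R=1$ qualify. Note that $U''>0$.

If an equilibrium lies on a line, the component of the equilibrium condition normal to that line forces it through the origin. After a rotation, the positions are real numbers $x_1<\dots<x_N$ satisfying

$$U'(x_j)=F_j,\qquad F_j:=\sum_{k\neq j}\frac{\sigma_{jk}}{x_j-x_k},\qquad \sigma_{jk}:=-s_js_k .\tag{3}$$

To connect this with (1), put $u=\sum_j (x-x_j)^{-1}$ and $w=\sum_j s_j(x-x_j)^{-1}$. Dividing (1) by $PQ$ gives

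$$u'+2xu-2N+w^2=0 .\tag{4}$$

For any distinct $x_j$, the left side vanishes at infinity, has no double poles, and has residue $2(x_j-F_j)$ at $x_j$. Thus, when $PQ$ has distinct real zeros, (1) is equivalent to (3) with $\omega\equiv1$.

Our first step adapts an estimate that van Meurs, Peletier and Požár [10] used to rule out collisions of like charges on a line.

**Lemma 1.** *In every solution of (3), the charges alternate.*

*Proof.* Suppose not. Among neighbors of equal charge, choose $x_j,x_{j+1}$ at the smallest distance $\ell$. Reversing all charges if necessary, take $s_j=s_{j+1}=1$. Let $d_k$ be the distance from $x_k$ to the nearer member of this pair. Then

$$F_{j+1}-F_j=-\frac2\ell+\sum_{k\ne j,j+1}\frac{s_k\,\ell}{d_k(d_k+\ell)} .$$

Consider the vortices to the right of the pair. A positive vortex whose left neighbor is negative contributes less than that neighbor subtracts. Each remaining positive vortex is preceded by a gap of length at least $\ell$, so the $i$-th of them has $d_k\ge i\ell$. The right side therefore contributes less than $\ell^{-1}\sum_{i\ge1}1/(i(i+1))=\ell^{-1}$.

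The same holds on the left. Hence $F_{j+1}<F_j$, which contradicts $U''>0$. ∎

From now on $\sigma_{jk}=(-1)^{k-j+1}$.

## 3. Convexity of the Energy and Uniqueness

The solutions of (3) are the critical points of

$$E(x)=\sum_jU(x_j)-\sum_{j<k}\sigma_{jk}\log(x_k-x_j)$$

on the convex set $-R<x_1<\dots<x_N<R$. Its Hessian is $H=\operatorname{diag}(U''(x_j))+L$, where $L$ is the symmetric matrix defined by

$$\langle v,Lv\rangle=\sum_{j<k}\sigma_{jk}A_{jk}^2,\qquad A_{jk}=\frac{v_k-v_j}{x_k-x_j}.$$

We control such alternating sums through the hypermetric inequality for points on a line (see [11]), whose short proof is included.

**Lemma 2.** *Let $X_1<\dots<X_m$ and $\tau_1<\dots<\tau_m$. Let $g\in C^2(0,\infty)$ be nonnegative, nonincreasing and convex. Then, for all $v\in\mathbb R^m$,*

$$\sum_{j<k}\sigma_{jk}\,g(\tau_k-\tau_j)\,\frac{(v_k-v_j)^2}{X_k-X_j}\ge0 .\tag{5}$$

*Proof.* First let $g\equiv1$ and let $m$ be odd. For real $\zeta_1,\dots,\zeta_m$, define the integer $n(\eta)=\sum_{\zeta_j<\eta}(-1)^{j+1}$. All the signs together sum to $1$, so counting the pairs separated by $\eta$ gives

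$$\sum_{j<k}\sigma_{jk}|\zeta_k-\zeta_j|=\int_{\mathbb R} n(\eta)\,(n(\eta)-1)\,d\eta\ge0 .\tag{6}$$

For $\zeta=X$ we have $n\in\{0,1\}$, and hence $\sum_{j<k}\sigma_{jk}(X_k-X_j)=0$.

Now apply (6) to $\zeta=v-\theta X$ and integrate over $|\theta|\le\Theta$. For large $\Theta$,

$$\int_{-\Theta}^{\Theta}|\zeta_k-\zeta_j|\,d\theta=\Theta^2(X_k-X_j)+\frac{(v_k-v_j)^2}{X_k-X_j}.$$

The $\Theta^2$ terms sum to zero, which proves (5) in this case. For even $m$, add a point with $v_{m+1}=0$ and let $X_{m+1}\to\infty$.

For general $g$, write

$$g(\tau_k-\tau_j)=g(\infty)+\int_0^\infty g''(y)\int_{\mathbb R}\mathbf 1\{\tau_j,\tau_k\in[c,c+y]\}\,dc\,dy .$$

Each window $[c,c+y]$ selects consecutive indices. Thus (5) is a nonnegative combination of sums already treated. ∎

Taking $X=\tau=x$ and $g(\tau)=1/\tau$ shows that $L$ is positive semidefinite at *every* ordered configuration. Hence $H$ is positive definite and $E$ is strictly convex.

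**Theorem 1.** *A collinear equilibrium of (2) exists if and only if $|n_+-n_-|\le1$. It is then unique up to rotation, its charges alternate, and $x_{N+1-j}=-x_j$.*

*Proof.* Necessity and alternation follow from Lemma 1, and strict convexity allows at most one critical point.

For existence, write $E=\sum_jU(x_j)-\sum_jr_j$, where

$$r_j=\log(x_{j+1}-x_j)-\log(x_{j+2}-x_j)+\cdots .$$

Grouping the terms in pairs gives $r_j\le\log^+(x_N-x_1)$. Since $U(x)\ge\omega(0)x^2/2$ and $U\to\infty$ at $\pm R$, every sublevel set of $E$ lies in a compact subset of $(-R,R)^N$.

Suppose that a convergent sequence in such a set has a gap tending to zero. Take the largest $j$ with $x_{j+1}-x_j\to0$. The first term of $r_j$ tends to $-\infty$ and its other terms stay bounded, so $E\to\infty$, a contradiction. Therefore $E$ attains its minimum.

The map $x_j\mapsto-x_{N+1-j}$ preserves $E$, so it fixes the minimizer. For even $N$, the two alternating charge patterns are exchanged by a rotation through $\pi$. ∎

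In particular, (1) has a monic solution for which $PQ$ has distinct real zeros exactly when $|n_+-n_-|\le1$. The zeros of $P$ and $Q$ interlace. The solution is unique, apart from the exchange $P\leftrightarrow Q$ when the degrees are equal.

## 4. A Four-Point Inequality

Counting unstable modes requires more than $L\ge0$. The following bound holds whether or not the configuration is an equilibrium.

**Proposition 1.** *For all $x_1<\dots<x_N$ and $v\in\mathbb R^N$, with $F$ defined as in (3),*

$$\lceil N/2\rceil\,\langle v,Lv\rangle+\langle F,v\rangle^2\ \ge\ \sum_{j<k}\frac{F_k-F_j}{x_k-x_j}\,(v_k-v_j)^2 .\tag{7}$$

*Proof.* The case of odd $N$ follows from that of $N+1$ by setting $v_{N+1}=0$ and letting $x_{N+1}\to\infty$. So let $N$ be even. Then $\sum_j s_j=0$, and the charges alternate cyclically around the projective line. Denote the right side of (7) by $\mathcal D$.

*Step 1: reduction to a sum over quadruples.* For $j<k<p<q$, put

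$$\Pi_1=A_{jk}+A_{pq},\qquad \Pi_2=A_{jp}+A_{kq},\qquad \Pi_3=A_{jq}+A_{kp},$$

and $\Psi_{jkpq}=\sum_{\alpha<\beta}(\Pi_\alpha-\Pi_\beta)^2$. Define

$$\mathcal C=\sum_{j<k<p<q}s_js_ks_ps_q\,\Psi_{jkpq},\qquad 
\mathcal B=\sum_p\sum_{\substack{j<k\\ j,k\ne p}}\sigma_{jk}(A_{jk}-A_{jp})(A_{jk}-A_{kp}).$$

For distinct $j,k,p$,

$$A_{jk}^2=(A_{jk}-A_{jp})(A_{jk}-A_{kp})+\frac{(x_j-x_p)A_{jp}^2-(x_k-x_p)A_{kp}^2}{x_j-x_k}.$$

Fix $p$, multiply by $\sigma_{jk}$, sum over pairs, and add the terms $\sigma_{jp}A_{jp}^2$. This expresses $\langle v,Lv\rangle$ as the $p$-th term of $\mathcal B$ plus $\sum_{j\ne p}F_j(v_j-v_p)^2/(x_j-x_p)$. Summing over $p$ gives

$$N\langle v,Lv\rangle=\mathcal B+\mathcal D .$$

Next, $\langle F,v\rangle=\sum_{j<k}\sigma_{jk}A_{jk}$. Treating the $A_{jk}=A_{kj}$ as independent variables and using $\sum_j s_j=0$, we find the following coefficients, where different letters denote different indices.

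| | $\mathcal C$ | $\mathcal B$ | $\langle v,Lv\rangle$ | $\langle F,v\rangle^2$ |
|---|---|---|---|---|
| $A_{jk}^2$ | $(N-4)\sigma_{jk}+2$ | $(N-2)\sigma_{jk}$ | $\sigma_{jk}$ | $1$ |
| $A_{jk}A_{jl}$ | $-2(\sigma_{jk}+\sigma_{jl}+\sigma_{kl})$ | $\sigma_{kl}-\sigma_{jk}-\sigma_{jl}$ | $0$ | $-2\sigma_{kl}$ |
| $A_{jk}A_{pq}$ | $4\sigma_{jk}\sigma_{pq}$ | $0$ | $0$ | $2\sigma_{jk}\sigma_{pq}$ |

Consequently

$$\mathcal C=2\mathcal B-N\langle v,Lv\rangle+2\langle F,v\rangle^2=N\langle v,Lv\rangle+2\langle F,v\rangle^2-2\mathcal D ,$$

and it remains to prove that $\mathcal C\ge0$.

*Step 2: splitting each quadruple.* For a cyclically ordered quadruple $(j,k,p,q)$, let

$$\chi=\frac{|x_p-x_k|\,|x_q-x_j|}{|x_k-x_j|\,|x_q-x_p|},\qquad t=\frac1{1+\chi},\qquad \nabla=A_{jp}-A_{jq}-A_{kp}+A_{kq}.$$

Introduce the function

$$K(\chi)=\chi^2+\frac{\chi^2}{1+\chi}+\frac{\chi^2(\chi-1)}{32(1+\chi)^3}.$$

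Then $t^2K(\chi)=(1-t)^2(1+t)+\frac1{32}t^2(1-t)^2(1-2t)$. The last term is odd under $t\mapsto1-t$, which corresponds to $\chi\mapsto1/\chi$. Therefore

$$t^2K(\chi)+(1-t)^2K(1/\chi)=1-t+t^2 .\tag{8}$$

The last term of $K$ thus plays no role in (8); it is needed for the positivity in Step 4.

For $j<k<p<q$, differentiate the identity

$$(x_p-x_j)(x_q-x_k)=(x_k-x_j)(x_q-x_p)+(x_q-x_j)(x_p-x_k)$$

in the direction $v$. This gives $\Pi_2=t\Pi_1+(1-t)\Pi_3$. With $\Delta=\Pi_1-\Pi_3$, it follows that $\Psi_{jkpq}=2(1-t+t^2)\Delta^2$.

Of the four cyclic rotations of $(j,k,p,q)$, two have cross-ratio $\chi$ and $\nabla^2=t^2\Delta^2$. The other two have cross-ratio $1/\chi$ and $\nabla^2=(1-t)^2\Delta^2$. By (8),

$$\mathcal C=\sum_{(j,k,p,q)\ \text{cyclically ordered}}\sigma_{jk}\sigma_{pq}\,K(\chi)\,\nabla^2 .\tag{9}$$

*Step 3: an integral formula for $K$.* Define $h$ on $(0,1)$ by

$$h\Big(\frac{\chi}{1+\chi}\Big)=\frac{\big(\chi^2(1+\chi)^2K''\big)'}{\chi(1+\chi)}=2(1+2\chi)K''+\chi(1+\chi)K''' .\tag{10}$$

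For real $a\ne b$, let $\xi_i=\dfrac{x_i-b}{(b-a)(x_i-a)}$. This is an orientation-preserving Möbius coordinate with $a$ at $\infty$ and $b$ at $0$. We claim that for each cyclically ordered quadruple

$$K(\chi)=\iint \mathbf 1\{\xi_j<\xi_k<0<\xi_p<\xi_q\}\,\frac{h(\xi_p/\xi_q)}{(\xi_k-\xi_j)(\xi_p^{-1}-\xi_q^{-1})}\,\frac{da\,db}{(a-b)^2}.\tag{11}$$

An orientation-preserving Möbius map, applied to $a$, $b$ and the four points, multiplies all $\xi_i$ by one positive factor. It also preserves $\chi$ and $da\,db/(a-b)^2$. We may therefore assume

$$(x_j,x_k,x_p,x_q)=(-1-1/\chi,\,-1,\,0,\,\infty).$$

The domain of integration is then $a<x_j$, $-1<b<0$. Substituting $a=-1-1/y$ and $b=ra$ turns the right side of (11) into

$$\int_0^\chi\frac{\chi-y}{y^2(1+y)^2}\int_0^{y/(1+y)}\frac{r\,h(r)}{(1-r)^4}\,dr\,dy .$$

By (10), the inner integral equals $y^2(1+y)^2K''(y)$. We are left with $\int_0^\chi(\chi-y)K''(y)\,dy$. This equals $K(\chi)$ because $K(0)=K'(0)=0$, which proves (11).

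*Step 4: positivity.* We have $K=\chi^2+\chi-1+t+\frac1{32}(1-4t+5t^2-2t^3)$. The operator in (10) annihilates $1$ and $\chi$, and it acts on the other terms by

$$\chi^2\mapsto 8/t-4,\qquad t\mapsto2t^2+2t^3,\qquad t^2\mapsto12t^4,\qquad t^3\mapsto36t^5-12t^4 .$$

Setting $t=1-r$, we obtain

$$8h(r)=63+66r^2+146r^3-5r^4+82r^5+\frac{64r^6}{1-r}.$$

The function $g(\tau)=h(e^{-\tau})$ is positive, decreasing and convex. Indeed, in each of $g$, $-g'$ and $g''$, the $r^3$ term dominates the only negative term.

Fix $a\neq b$, both different from all the $x_i$. The vortices with $\xi<0$, ordered by $\xi$, have alternating charges, and so do those with $\xi>0$. By Lemma 2, the quadratic forms

$$\sum_{\xi_j<\xi_k<0}\sigma_{jk}\frac{(\phi_k-\phi_j)^2}{\xi_k-\xi_j},\qquad
\sum_{0<\xi_p<\xi_q}\sigma_{pq}\,h(\xi_p/\xi_q)\frac{(\phi_q-\phi_p)^2}{\xi_p^{-1}-\xi_q^{-1}}$$

are positive semidefinite. For the second form, take $X=-1/\xi$ and $\tau=\log\xi$. Call their matrices $L^-$ and $L^+$, and let $\mathsf A$ be the rectangular array $(A_{jp})$ with $\xi_j<0<\xi_p$. Inserting (11) into (9) gives

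$$\mathcal C=\iint\big\langle \mathsf A,(L^-\otimes L^+)\mathsf A\big\rangle\,\frac{da\,db}{(a-b)^2}\ge0 ,$$

since a tensor product of positive semidefinite matrices is positive semidefinite. ∎

## 5. Counting the Unstable Modes

Now let $x$ be the equilibrium of Theorem 1. Put

$$\omega_j=\omega(|x_j|),\qquad S=\operatorname{diag}(s_j),\qquad T=L-\operatorname{diag}(\omega_j).$$

Linearizing (2) at $z_j=x_j$, with $\delta z=\delta x+i\,\delta y$, gives

$$\delta\dot x=ST\,\delta y,\qquad \delta\dot y=SH\,\delta x .\tag{12}$$

**Theorem 2.** *Counted with algebraic multiplicity, the spectrum of (12) consists of $N-2$ pairs of nonzero real eigenvalues, one pair of nonzero imaginary eigenvalues, and a double zero. In particular, the aligned state is unstable for every $N\ge3$.*

*Proof.* At equilibrium $F_j=\omega_jx_j$. Since $\omega$ is nondecreasing,

$$\frac{F_k-F_j}{x_k-x_j}=\frac{\omega_j+\omega_k}{2}+\frac{(x_k^2-x_j^2)(\omega_k-\omega_j)}{2(x_k-x_j)^2}\ge\frac{\omega_j+\omega_k}{2}.$$

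Let $v\ne0$ be orthogonal to $\mathbf 1=(1,\dots,1)$ and to $F$. Proposition 1 then gives

$$\lceil N/2\rceil\langle v,Lv\rangle\ \ge\ \frac12\sum_{j,k}\omega_j(v_j-v_k)^2=\frac12\sum_j\Big(N\omega_j+\sum_k\omega_k\Big)v_j^2\ >\ \frac{N+1}2\sum_j\omega_jv_j^2 .\tag{13}$$

Thus $\langle v,Tv\rangle>0$, so $T$ has at least $N-2$ positive eigenvalues.

We also have $Lx=F$ and $L\mathbf 1=0$. Hence $Tx=0$ and $\langle\mathbf 1,T\mathbf 1\rangle<0$. It follows that $T$ has exactly $N-2$ positive eigenvalues, one zero eigenvalue and one negative eigenvalue.

The characteristic polynomial of (12) is $\det(\lambda^2I-STSH)$. Since $H$ is positive definite, $STSH$ is similar to the symmetric matrix $H^{1/2}STSH^{1/2}$, which is congruent to $T$. Sylvester's law of inertia completes the proof. ∎

For $\omega\equiv1$, Theorems 1 and 2 prove Conjectures 4.5 and 4.6 of [3].

## 6. Special Case Examples

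For $\omega\equiv1$, the vectors $\mathbf 1$ and $x$ are eigenvectors of $L$ with eigenvalues $0$ and $1$. By the first inequality in (13), all other eigenvalues are at least $N/\lceil N/2\rceil$.

For even $N\ge4$, this bound equals $2$ and is attained. Indeed, $\sum_{k\ne j}\sigma_{jk}=1$, so

$$\sum_{k\neq j}\sigma_{jk}\frac{x_j^2-x_k^2}{(x_j-x_k)^2}=2x_jF_j-1=2x_j^2-1 .$$

The vector with entries $x_j^2-\frac12$ is therefore an eigenvector with eigenvalue $2$. In particular, the coefficient $N/2$ in (7) is optimal for even $N$.

For the tripole $x=(-1,0,1)/\sqrt2$, the eigenvalues of $L$ are $0,1,6$, and those of $STSH$ are $7,-5,0$. The resulting spectrum $\pm\sqrt7,\ \pm i\sqrt5,\ 0,\ 0$ agrees with the one given in [3].

## 7. The Many-Vortex Limit

Let $\mu_N=N^{-1}\sum_j\delta_{x_j}$ be the distribution of the equilibrium positions, with $\omega$ held fixed.

**Theorem 3.** *As $N\to\infty$, $\mu_N$ converges weakly to the probability measure on $(-R,R)$ with density proportional to $e^{-2U(x)}$. For $\omega\equiv1$, the limit is $\pi^{-1/2}e^{-x^2}dx$, and*

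$$\left|\int\frac{d\mu_N(x)}{z-x}-\frac1{\sqrt\pi}\int\frac{e^{-x^2}dx}{z-x}\right|\le\frac{\pi^2}{N\operatorname{Im}z},\qquad \operatorname{Im}z>0 .\tag{14}$$

*Proof.* For smooth $\varphi$, let $\Phi(x,y)=(\varphi(x)-\varphi(y))/(x-y)$, with $\Phi(x,x)=\varphi'(x)$. Multiplying (3) by $\varphi(x_j)$ and summing gives

$$\sum_j\big(\varphi'-2U'\varphi\big)(x_j)=\sum_{j,k}s_js_k\,\Phi(x_j,x_k).\tag{15}$$

The choice $\varphi(x)=x$ yields $\sum_j\omega_jx_j^2=\lfloor N/2\rfloor$. Since $x^2\omega(|x|)\ge2U(x)$, the measures $\mu_N$ are tight on $(-R,R)$.

Now let $\varphi\in C_c^\infty(-R,R)$, extended by zero. Let $J=(x_1,x_2)\cup(x_3,x_4)\cup\cdots$, ending with $(x_N,\infty)$ if $N$ is odd. By alternation, the right side of (15) equals $\iint_{J\times J}\partial_x\partial_y\Phi$.

This integrand is smooth. It vanishes when both variables lie outside the support of $\varphi$, and it decays quadratically when one variable tends to infinity. It is therefore integrable on $\mathbb R^2$, and (15) is bounded independently of $N$.

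Every limit point $\mu$ consequently satisfies $\int(\varphi'-2U'\varphi)\,d\mu=0$. This says that $e^{2U}\mu$ has zero distributional derivative, which identifies $\mu$.

For $\omega\equiv1$, let $G$ be the Gaussian transform in (14). Integration by parts gives $G'+2zG=2$. By (4), the difference $D=u/N-G$ satisfies

$$(e^{z^2}D)'=-e^{z^2}w^2/N .$$

Alternation gives $w(z)=\pm\int_J(z-x)^{-2}dx$, so $|w(z)|\le\pi/\operatorname{Im}z$. Integrating along the vertical ray above $z$, on which $e^{z^2}D\to0$, and writing $y=\operatorname{Im}z$, we obtain

$$|D(z)|\le\frac{\pi^2}{N}\int_y^\infty e^{y^2-\eta^2}\,\frac{d\eta}{\eta^2}\le\frac{\pi^2}{Ny}.\qquad∎$$

For $\omega=\omega_0/(1-r^2)$, the limiting density is proportional to $(1-x^2)^{\omega_0}$. The co-rotating Hermite configuration behaves quite differently: it spreads over a length of order $\sqrt N$ and follows the semicircle law after rescaling.

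## 8. Conclusions and Future Challenges

We have determined the collinear equilibria of oppositely charged unit vortices for every $N$ and every nondecreasing precession frequency in the class of section 2. We have also found their number of unstable modes and their limiting distribution. No explicit formula for $P$ and $Q$ was needed. Uniqueness comes from the convexity of the alternating logarithmic energy, and the mode count from the four-point inequality (7).

These results concern the point-vortex model (2). Transferring them to the Gross–Pitaevskii equation would require a separate analysis. Non-collinear equilibria remain to be classified, as do solutions of (1) with non-real or repeated roots. The question in [2] of an Adler–Moser type recursion also remains open, although Theorem 1 now provides a well-defined sequence of polynomials to which it can be addressed.
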